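\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sV}{\mathscr{V}}

\begin{document}

\title[Densities without Malliavin calculus]
{Densities for SDEs with degenerate subordinated noise, without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.~Zhang's theorem that, under H\"ormander's
condition, an SDE driven by a degenerate additive subordinated Brownian motion
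has a density. The proof uses Taylor's formula along a single path and the
inverse function theorem. Zhang's accompanying smoothness theorem needs a
correction, as we show by two examples. We prove a corrected version, which
covers the fractional kinetic Fokker--Planck operator, by one linearization
and interpolation.
\end{abstract}

\keywords{H\"ormander's condition, subordinated Brownian motion, density,
interpolation, SDE}
\maketitle

\section{Introduction and main results}

The object of this paper is the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+A\,\dd L_t,\qquad X_0=x\in\R^d,
\end{equation}
in which $b$ is a smooth Lipschitz vector field, $A$ is a possibly singular
$d\times d$ matrix and $L$ is a pure jump L\'evy process. The question is
whether the drift spreads the noise well enough for $X_t(x)$ to have a density.

For Brownian noise the answer is H\"ormander's bracket condition, and the
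probabilistic proof goes back to Malliavin (see \cite{Nu}). Versions with jumps
were obtained by Takeuchi \cite{Ta} and Cass \cite{Ca}, among others. For linear
$b$ the characteristic function of $X_t$ is explicit, and Priola and Zabczyk
\cite{PZ} obtained densities under Kalman's rank condition.

Nonlinear drifts with stable noise were treated by Zhang \cite{Zh}. Following
Kusuoka \cite{Ku}, he writes $L$ as a time-changed Brownian motion and applies
Malliavin calculus conditionally on the time change. For existence, he computes
the Malliavin matrix by approximating the time change, inverts it with It\^o's
formula, and applies the Bouleau--Hirsch criterion. For smoothness, he adds
exponential martingale estimates, a Norris lemma and an expansion in the large
jumps. The extensions in \cite{DPSZ,HPZ,SZ,Zh2} also rest on Malliavin calculus.
Our aim is to do without these tools.

We work in the setting of \cite{Zh}. Let $W$ be a $d$-dimensional Brownian
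motion and $S$ an independent subordinator with
\[
\E\e^{-rS_t}=\e^{-t\Phi(r)},\qquad
\Phi(r)=\int_0^\infty(1-\e^{-ru})\,\nu_S(\dd u),\qquad \nu_S((0,\infty))=\infty.
\]
The last condition is equivalent to the assumption of \cite{Zh} that almost
surely $S_t>0$ for all $t>0$. Put $L_t:=W_{S_t}$, and let $\nu_L$ be its L\'evy
measure. Rotationally invariant $\alpha$-stable processes are of this form. Write
$\cP_tf(x):=\E f(X_t(x))$ and
\[
\cA f(x):=b(x)\cdot\nabla f(x)
+\frac12\int_{\R^d}\bigl[f(x+Az)+f(x-Az)-2f(x)\bigr]\nu_L(\dd z).
\]
Throughout, $a$ is a row vector, $*$ denotes transposition, and $\nabla V$ is the
Jacobian matrix of $V$. Set
\[
B_1:=\nabla b,\qquad B_{n+1}:=(b\cdot\nabla)B_n-\nabla b\,B_n .
\]
Let $\sV$ be the smallest set of vector fields that contains the constant fields
$Ae$, $e\in\R^d$, and is stable under the operations
\[
V\mapsto\nabla V\,Ae,\qquad V\mapsto[b,V]:=\nabla V\,b-\nabla b\,V .
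\]

\begin{theorem}\label{Th1}
Let $b\in C^\infty$ with $\nabla b$ bounded, and let $x\in\R^d$. Suppose that
$\{V(x):V\in\sV\}$ spans $\R^d$. This holds in particular if, for some $n$,
\begin{equation}\label{Hn}\tag{$\mathscr H_n$}
\operatorname{Rank}[A,B_1(x)A,\dots,B_n(x)A]=d.
\end{equation}
Then $X_t(x)$ has a density $p_t(x,\cdot)$ for every $t>0$. It is a weak solution
of the Fokker--Planck equation $\partial_tp=\cA^*p$, $p_0=\delta_x$, that is,
\begin{equation}\label{FP}
\cP_tf(x)=f(x)+\int_0^t\cP_s\cA f(x)\,\dd s,\qquad f\in C_c^2(\R^d).
\end{equation}
\end{theorem}

\begin{remark}
Since $[b,Ae]=-B_1Ae$ and $[b,B_nAe]=B_{n+1}Ae$, the columns of every $B_nA$ lie
in $\sV$. So Theorem \ref{Th1} contains \cite[Theorem 1.1]{Zh}, which assumes
\eqref{Hn}. Brackets with the columns of $A$ come at no extra cost.
\end{remark}

For smoothness, \cite[Theorem 1.3]{Zh} makes the following three assumptions:
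\begin{gather}
\nabla^kb\text{ is bounded for every }k\ge1,\label{Cb}\\
\lim_{\varepsilon\downarrow0}\varepsilon^{2\theta-1}
\int_0^\varepsilon u\,\nu_S(\dd u)\in(0,\infty)
\quad\text{for some }\theta\in(0,\tfrac12),\label{CS}\\
\inf_{x}\inf_{|a|=1}\bigl(|aA|+|a\nabla b(x)A|\bigr)>0.
\label{UH}\tag{$U\mathscr H_1$}
\end{gather}
It asserts that $p_t\in C_b^\infty(\R^d\times\R^d)$ for each $t>0$, that $p$ is
smooth in $(t,x,y)$, and that the backward equation holds. The first two
assertions are false in this generality (Proposition \ref{Ex}), so the statement
must be amended. Let $\varphi_s$ be the flow of $b$. We ask for \eqref{UH} with
$\nabla b$ averaged over short orbits: for some $c_1,h_0>0$ and all $x\in\R^d$,
$|a|=1$, $h\in(0,h_0]$,
\begin{equation}\label{AH}\tag{$\overline{U\mathscr H}_1$}
|aA|+|aM_h(x)A|\ge c_1,\qquad\text{where }
M_h(x):=\frac1h\int_0^h\nabla b(\varphi_s(x))\,\dd s.
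\end{equation}

\begin{theorem}\label{Th2}
Assume \eqref{Cb}, \eqref{CS} and \eqref{AH}. Then $X_t(x)$ has a density
$p_t(x,y)$ with $p_t\in C_b^\infty(\R^d\times\R^d)$ for every $t>0$. It is $C^1$
on $(0,\infty)\times\R^d\times\R^d$, and
\begin{equation}\label{BK}
\partial_tp_t(x,y)=\cA p_t(\cdot,y)(x).
\end{equation}
If $S_1$ has moments of all orders, then $p$ is $C^\infty$ in $(t,x,y)$.
\end{theorem}

\begin{remark}
Under \eqref{Cb}, condition \eqref{AH} holds in the following two cases.

(a) \emph{\eqref{UH} holds and $B_2A$ is bounded.} Indeed,
$(b\cdot\nabla)B_1A=B_2A+B_1^2A$ is then bounded, so $M_hA=\nabla b\,A+O(h)$
uniformly in $x$. Boundedness of $B_2A$ is used tacitly in the proof of
\cite[Lemma 3.5]{Zh}, where the process $\gamma_t$ is taken to be bounded. It
does not follow from \eqref{Cb}, because $b$ may grow linearly.

(b) \emph{The state is $(q,v)\in\R^m\times\R^m$, $b=(b_1,b_2)$,
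$A=\operatorname{diag}(0,A_0)$ with $A_0$ invertible, and $\nabla_vb_1$ is
uniformly positive (or negative) definite.} Here $aA=(0,a_2A_0)$ and
$aM_hA=(0,(a_1N_1+a_2N_2)A_0)$, where $N_i$ is an average of $\nabla_vb_i$. The
matrices $N_1^{-1}$ and $N_2$ are uniformly bounded, which gives \eqref{AH}. This
case includes both applications in \cite{Zh}: the kinetic operator
$\Delta_v^{\alpha/2}+v\cdot\nabla_q+b_2(q,v)\cdot\nabla_v$, and the Hamiltonian
systems that are convex or concave in $v$ and satisfy \eqref{Cb} and \eqref{UH}.
\end{remark}

\begin{proposition}\label{Ex}
Each of the following occurs for an equation satisfying \eqref{Cb}, \eqref{CS}
and \eqref{UH}.
\begin{enumerate}
\item[(i)] The drift is linear, and $t\mapsto p_t(0,0)$ is not $C^5$ near $t=\pi$.
\item[(ii)] For no $t>0$ is $p_t$ bounded on $\R^d\times\R^d$.
\end{enumerate}
\end{proposition}

We do not decide whether \eqref{Cb}, \eqref{CS} and \eqref{UH} alone imply local
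smoothness in $(x,y)$.

Here is the plan of the proofs, with the sources of the ideas. For Theorem
\ref{Th1} we condition on $S$, as in \cite{Ku,Zh}, and show that $X_t$ is a
submersion in finitely many jump sizes. Reductions of this kind belong to the
stratification method \cite{DLS}; Simon \cite{Si} uses one for jump times. The
rank is found by the classical induction on brackets \cite{Nu}, which we carry
out on a fixed path. This is in the spirit of the deterministic Doob--Meyer
arguments for rough paths of Hairer--Pillai \cite{HP} and Friz--Shekhar \cite{FS}.

For Theorem \ref{Th2} we linearize the equation over one short time step. This
device is due to Fournier--Printems \cite{FP} and Debussche--Romito \cite{DR};
see \cite{DF} for stable noise and \cite{Ro} for a hypoelliptic example. It yields
only a small fractional gain of regularity. Our observation is that this is
enough. Since the noise is additive, $\cP_t$ is bounded on every Sobolev space.
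Interpolation therefore transports the gain to every level of the Sobolev scale,
and the semigroup property repeats it. Approximation and interpolation are
combined in a different way by Bally and Caramellino \cite{BC}.

Sections \ref{S2}, \ref{S3} and \ref{S4} prove Theorem \ref{Th1}, Theorem
\ref{Th2} and Proposition \ref{Ex}, respectively. They use no result of \cite{Zh}.

\section{Proof of Theorem \ref{Th1}}\label{S2}

Two properties of the noise are needed. Write $\Delta L_r:=L_r-L_{r-}$.

\begin{lemma}\label{path}
Almost surely:
\begin{enumerate}
\item[(i)] for every open interval $I\subset(0,\infty)$, the directions
$\Delta L_r/|\Delta L_r|$ of the jumps at times $r\in I$ are dense in the unit
sphere;
\item[(ii)] $\liminf_{h\downarrow0}|L_{s+h}-L_s|^2/h=0$ for every rational $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat one interval with rational endpoints. As $\nu_S$ is
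infinite, $S$ jumps infinitely often there. Given $S$, the corresponding jumps of
$L$ are independent isotropic Gaussian vectors, so their directions are
independent and uniform.

(ii) By dominated convergence $h\Phi(1/h)\to0$, so $S_h/h\to0$ in probability.
Hence $|L_{s+h}-L_s|^2/h$, which has the law of $|W_1|^2S_h/h$, tends to $0$ in
probability, and almost surely along a sequence.
\end{proof}

For any c\`adl\`ag path $L$, equation \eqref{sde} is an ordinary differential
equation for $X-AL$ and has a smooth flow. The matrices $J_s:=\nabla X_s(x)$ and
$K_s:=J_s^{-1}$ are continuous in $s$ and satisfy
\begin{equation}\label{JK}
J_s=I+\int_0^s\nabla b(X_r)J_r\,\dd r,\qquad
K_s=I-\int_0^sK_r\nabla b(X_r)\,\dd r.
\end{equation}
The next lemma is deterministic.

\begin{lemma}\label{rank}
Let the path $L$ satisfy {\rm(i)} and {\rm(ii)}. If $aK_sA=0$ for all
$s\in[0,t)$, then $aV(x)=0$ for all $V\in\sV$.
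\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of smooth fields $V$ with $aK_sV(X_s)=0$ for all
$s\in[0,t)$. It contains the fields $Ae$. We show that it is stable under both
operations; the lemma then follows by taking $s=0$. Let $V\in\Lambda$.

Fix $s\in[0,t)$ and a unit vector $e$. By (i), there are jump times
$r\downarrow s$ along which $\Delta L_r/|\Delta L_r|\to e$. Along them,
$X_{r-}\to X_s$ and $\Delta L_r\to0$ by right continuity. Since $K$ is
continuous, $aK_rV(X_{r-})=0$ as well as $aK_rV(X_r)=0$. Therefore
\[
0=aK_r\,\frac{V(X_{r-}+A\Delta L_r)-V(X_{r-})}{|\Delta L_r|}
\longrightarrow aK_s\nabla V(X_s)Ae .
\]
Thus $\nabla V\,Ae\in\Lambda$ for all $e$.

Now let $s\in[0,t)$ be rational and put $\ell_h:=L_{s+h}-L_s$. As $h\downarrow0$,
\[
X_{s+h}=X_s+A\ell_h+hb(X_s)+o(h),\qquad K_{s+h}=K_s-hK_s\nabla b(X_s)+o(h).
\]
By Taylor's formula,
\[
0=aK_{s+h}V(X_{s+h})=aK_sV(X_s)+aK_s\nabla V(X_s)A\ell_h
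+h\,aK_s[b,V](X_s)+o(h)+O(|\ell_h|^2).
\]
The first two terms on the right vanish. Dividing by $h$ and using (ii) gives
$aK_s[b,V](X_s)=0$. By right continuity this extends to all $s\in[0,t)$, so
$[b,V]\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $N\subset\R^d$ be a Borel null set. We work conditionally on $S$, and show
that $P(X_t\in N)=0$. List the jump times of $S$ in $(0,t)$ as $s_1,s_2,\dots$;
they are dense. Let
\[
\Omega_m:=\bigl\{\operatorname{Rank}[K_{s_1}A,\dots,K_{s_m}A]=d\bigr\}.
\]
Outside $\bigcup_m\Omega_m$, some $a\ne0$ annihilates every $K_{s_i}A$, and hence
$K_sA$ for all $s\in[0,t)$. By the two lemmas and the spanning hypothesis, this
has probability zero. It remains to prove that
$P(\{X_t\in N\}\cap\Omega_m)=0$ for each $m$.

The jumps $z_i:=\Delta L_{s_i}$, $i\le m$, are increments of $W$ over disjoint
intervals. So $z=(z_1,\dots,z_m)$ has a Gaussian density on $\R^{md}$. It is
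independent of the path $L-\sum_{i\le m}z_i1_{[s_i,\infty)}$, which is built from
the increments of $W$ outside these intervals. Freeze that path. Then $X_t=F(z)$,
where $F$ is obtained by composing smooth flow maps with the translations by
$Az_i$, and
\[
\partial_{z_i}F=J_tK_{s_i}A .
\]
Hence $\Omega_m$ is the event that $\nabla F(z)$ is onto. Near any such $z$, the
inverse function theorem writes $F$ as a diffeomorphism followed by a coordinate
projection. So $\{z:F(z)\in N,\ \nabla F(z)\text{ is onto}\}$ is Lebesgue null,
and Fubini's theorem gives the claim.

Finally, \eqref{FP} is the expectation of It\^o's formula, $\cA f$ being bounded
and continuous.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{S3}

In this section $\beta:=2\theta\in(0,1)$ and $L_h^*:=\sup_{s\le h}|L_s|$. The
positive constants $c,C$ never depend on $x$.

\subsection{One short step}

\begin{lemma}\label{sub}
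For $h\in(0,1]$ and $\rho\ge1$,
\[
\E S_h^{-1/2}\le Ch^{-1/(2\beta)},\qquad
\E\bigl[1\wedge\rho(L_h^*)^2\bigr]\le Ch\rho^\beta .
\]
\end{lemma}

\begin{proof}
By \eqref{CS}, $m(\varepsilon):=\int_0^\varepsilon u\,\nu_S(\dd u)
\asymp\varepsilon^{1-\beta}$ on $(0,1]$. Hence
$\nu_S((\varepsilon/2,\varepsilon])\le C\varepsilon^{-\beta}$, and a dyadic sum
gives $\nu_S((1/r,\infty))\le Cr^\beta$ for $r\ge1$. Thus
\[
\Phi(r)\asymp r\,m(1/r)+\nu_S((1/r,\infty))\asymp r^\beta,\qquad r\ge1 .
\]
The first bound follows from
$\E S_h^{-1/2}=\pi^{-1/2}\int_0^\infty r^{-1/2}\e^{-h\Phi(r)}\,\dd r$.
For the second, Doob's inequality gives $\E[(L_h^*)^2\mid S]\le4dS_h$. By Jensen's
inequality, the left side is therefore at most
$C\E(1-\e^{-\rho S_h})\le Ch\Phi(\rho)$.
\end{proof}

\begin{lemma}\label{step}
There is $h_1\in(0,1]$ such that for $h\in(0,h_1]$, $\lambda\ge1/h$ and
$g=\operatorname{div}G$ with $G\in C_b^2(\R^d;\R^d)$,
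\[
\|\cP_hg\|_\infty\le Ch^{-1-1/(2\beta)}\|G\|_\infty
+Ch(\lambda h)^\beta\bigl(\|g\|_\infty+\lambda^{-1}\|\nabla g\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
Fix $x$, write $\varphi_s=\varphi_s(x)$, and let $Z$ solve the linearized equation
\[
Z_s=\int_0^s\nabla b(\varphi_r)Z_r\,\dd r+AL_s .
\]
Gronwall's inequality gives $|X_s-\varphi_s|\le CL_h^*$ for $s\le h$. So
$R:=X-\varphi-Z$ satisfies
$R_s=\int_0^s\nabla b(\varphi_r)R_r\,\dd r+O(h(L_h^*)^2)$, and
$|R_h|\le Ch(L_h^*)^2$. Consequently
\[
|g(X_h)-g(\varphi_h+Z_h)|\le
C\bigl(\|g\|_\infty+\lambda^{-1}\|\nabla g\|_\infty\bigr)
\bigl(1\wedge\lambda h(L_h^*)^2\bigr).
\]
By Lemma \ref{sub}, this accounts for the second term of the bound.

We turn to $\E g(\varphi_h+Z_h)$. The deterministic matrix
$\Gamma_s:=(\nabla\varphi_s(x))^{-1}$ solves
$\dot\Gamma_s=-\Gamma_s\nabla b(\varphi_s)$, and
$\Gamma_hZ_h=\int_0^h\Gamma_sA\,\dd L_s$. Given $S$, the vector $Z_h$ is therefore
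a centered Gaussian whose covariance $\Sigma$ satisfies
\[
\Gamma_h\Sigma\Gamma_h^*=\int_0^h\Gamma_sAA^*\Gamma_s^*\,\dd S_s .
\]
For $|a|=1$, the function $y(s):=a\Gamma_sA$ is $C$-Lipschitz on $[0,1]$, with
\[
y(0)=aA,\qquad y(h)=y(0)-h\,aM_h(x)A+O(h^2).
\]
By \eqref{AH}, $2|y(0)|+|y(h)|\ge c_1h-Ch^2$. So for $h\le h_1$ small, one of
$|y(0)|$, $|y(h)|$ is at least $c_1h/6$. Hence $|y|\ge c_1h/12$ throughout
$[0,\kappa h]$ or throughout $[h-\kappa h,h]$, with a constant $\kappa\in(0,1)$.
As $\Gamma_h$ is bounded, we obtain
\[
\Sigma\ge ch^2\sigma I,\qquad\sigma:=S_{\kappa h}\wedge(S_h-S_{h-\kappa h})>0 .
\]
Integration by parts against the Gaussian density gives
\[
\bigl|\E[g(\varphi_h+Z_h)\mid S]\bigr|
=\bigl|\E[G(\varphi_h+Z_h)\cdot\Sigma^{-1}Z_h\mid S]\bigr|
\le\|G\|_\infty(\operatorname{tr}\Sigma^{-1})^{1/2}
\le\frac{C\|G\|_\infty}{h\sqrt\sigma}.
\]
Finally, $\E\sigma^{-1/2}\le2\E S_{\kappa h}^{-1/2}\le Ch^{-1/(2\beta)}$ by Lemma
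\ref{sub}.
\end{proof}

\subsection{A small gain of regularity}

Let $H^s$, $s\in\R$, be the $L^2$-Sobolev spaces on $\R^d$. We use two classical
interpolation theorems \cite[Theorems 1.1.1, 4.1.2 and 6.4.5]{BL}.
\begin{itemize}
\item (Riesz--Thorin) An operator with norms $N_1$ on $L^1$ and $N_\infty$ on
$L^\infty$ has norm at most $(N_1N_\infty)^{1/2}$ on $L^2$.
\item An operator bounded from $H^{s_i}$ to $H^{r_i}$, $i=0,1$, is bounded from
$H^{(1-\tau)s_0+\tau s_1}$ to $H^{(1-\tau)r_0+\tau r_1}$ for $0<\tau<1$.
\end{itemize}

\begin{lemma}\label{bdd}
For each $t\ge0$, $\cP_t$ is bounded on $L^1$ and extends to a bounded operator on
every $H^s$.
\end{lemma}

\begin{proof}
For every path of $L$, the map $x\mapsto X_t(x)$ is a diffeomorphism, inverted by
solving \eqref{sde} backward in time. The noise does not appear explicitly in
\eqref{JK}. Differentiating \eqref{JK} and using \eqref{Cb} and Gronwall's
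inequality, we find that $J_t$, $K_t$ and each of their $x$-derivatives are
bounded by nonrandom constants, locally uniformly in $t$. By the chain rule and a
change of variables, $\cP_t$ is bounded on $L^1$ and on $H^n$, $n=0,1,2,\dots$.
Since $\nabla X_t^{-1}=K_t\circ X_t^{-1}$, the same holds for its adjoint
\[
\cP_t^*f=\E\bigl[(f\circ X_t^{-1})\,|\det\nabla X_t^{-1}|\bigr].
\]
So $\cP_t$ is bounded on $H^{-n}$ by duality, and on all $H^s$ by interpolation.
\end{proof}

\begin{lemma}\label{gain}
There is $\eta>0$ such that $\cP_t:H^s\to H^{s+\eta}$ is bounded for all $t>0$ and
$s\in\R$.
\end{lemma}

\begin{proof}
Take a smooth dyadic partition of unity $\sum_{k\ge0}\chi_k=1$, with
$\chi_0\in C_c^\infty(\R^d)$ and $\chi_k=\chi(2^{-k}\cdot)$ for $k\ge1$, where
$\chi\in C_c^\infty(\R^d\setminus\{0\})$. Let $\Pi_k$ be the Fourier multiplier
$\chi_k$. These operators are uniformly bounded on $L^1$ and $L^\infty$.

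Let $k\ge1$, $\lambda:=2^k$ and $\|f\|_\infty\le1$. Then
$g:=\Pi_kf=\operatorname{div}G$, where $G$ is the image of $f$ under the
multiplier $-\ii\xi|\xi|^{-2}\chi_k(\xi)$. Rescaling the convolution kernels shows
that
\[
\lambda\|G\|_\infty+\|g\|_\infty+\lambda^{-1}\|\nabla g\|_\infty\le C .
\]
Define $h$ by $\lambda h=h^{-3/(4\beta)}$. For all but finitely many $k$ we have
$h\le t\wedge h_1$. Then $\cP_t=\cP_{t-h}\cP_h$ and Lemma \ref{step} give
\[
\|\cP_t\Pi_kf\|_\infty\le\|\cP_hg\|_\infty\le C\bigl(h^{1/(4\beta)}+h^{1/4}\bigr)
\le C2^{-k\delta},\qquad\delta:=\frac{\beta}{4\beta+3}.
\]
With a constant depending on $t$, the resulting bound holds for all $k\ge0$. By
Lemma \ref{bdd} and Riesz--Thorin, $\cP_t\Pi_k$ has norm at most
$C_t2^{-k\delta/2}$ on $L^2$.

For $f\in L^2$, define $f_k$ by
$\widehat f_k=\widehat f\,1_{\operatorname{supp}\chi_k}$. Then $\Pi_kf=\Pi_kf_k$ and
$\|f_k\|_2\le C2^{k\delta/4}\|f\|_{H^{-\delta/4}}$, so
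\[
\|\cP_tf\|_2\le\sum_{k\ge0}\|\cP_t\Pi_kf_k\|_2\le C_t\|f\|_{H^{-\delta/4}} .
\]
With $\eta:=\delta/8$, this says that $\cP_t:H^{-2\eta}\to H^0$ is bounded. By
Lemma \ref{bdd}, so is $\cP_t:H^{2s+2\eta}\to H^{2s+2\eta}$. Interpolate with
$\tau=\frac12$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{Th2}]
The semigroup property extends to each $H^s$ by density. Writing
$\cP_t=(\cP_{t/n})^n$ with $n$ large, Lemma \ref{gain} shows that
$\cP_t:H^{-N}\to H^N$ is bounded for every $N$. If $N>k+d/2$, then $H^N$ embeds in
$C_b^k$, and $y\mapsto\delta_y\in H^{-N}$ is $C^k$ with bounded derivatives. Hence
\[
p_t(x,y):=(\cP_t\delta_y)(x)
\]
belongs to $C_b^\infty(\R^d\times\R^d)$. For $f\in C_c^\infty$ we have
$f=\int f(y)\delta_y\,\dd y$ in $H^{-N}$, so
$\cP_tf(x)=\int p_t(x,y)f(y)\,\dd y$. Thus $p_t(x,\cdot)$ is the density of
$X_t(x)$.

It remains to treat the time variable. We have
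$p_{t+s}(x,y)=\E p_t(X_s(x),y)$, and $L$ is almost surely continuous at each fixed
time. By dominated convergence and the bounds in the proof of Lemma \ref{bdd},
each derivative of $p$ in $(x,y)$ is continuous in $(t,x,y)$, and bounded locally
uniformly in $t>0$. Next,
\begin{equation}\label{gen}
\lim_{h\downarrow0}h^{-1}\bigl(\cP_hg(x)-g(x)\bigr)=\cA g(x),\qquad g\in C_b^2 .
\end{equation}
For $g\in C_c^2$ this follows from It\^o's formula \eqref{FP}. In general, take
$\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the ball of radius $R$
about $x$. Replacing $g$ by $\zeta g$ changes each side of \eqref{gen} by at most
$\|g\|_\infty\nu_L\{|Az|\ge R\}$, because
$h^{-1}\cP_h(1-\zeta)(x)\to-\cA\zeta(x)$. Letting $R\to\infty$ proves \eqref{gen}.
Taking $g=p_t(\cdot,y)$, we see that the continuous function $p$ has the
continuous right derivative $\cA p$ in $t$. So $p$ is $C^1$, and \eqref{BK} holds.

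Suppose finally that $S_1$ has all moments. Then so does $\nu_L$ on $\{|z|>1\}$.
Consider the functions of $(t,x,y)$ whose $(x,y)$-derivatives are all jointly
continuous and of polynomial growth in $x$, locally uniformly in $(t,y)$. This
class contains $p$ and is preserved by $\cA$. Applying $\cA$ repeatedly to the
time-integrated form of \eqref{BK} gives $\partial_t^kp=\cA^kp$ for every $k$.
Hence $p$ is smooth.
\end{proof}

\section{Proof of Proposition \ref{Ex}}\label{S4}

In both examples $L$ is the Cauchy process,
$\E\e^{\ii\xi\cdot L_t}=\e^{-t|\xi|}$. It corresponds to $\Phi(r)=\sqrt{2r}$ and
satisfies \eqref{CS} with $\theta=\frac14$.

\begin{proof}[Proof of {\rm(i)}]
Take $d=2$, $b(q,v)=(v,-q)$ and $A=\operatorname{diag}(0,1)$. Then
$|aA|^2+|a\nabla b\,A|^2=|a|^2$, and
$X_t(0)=\int_0^t(\sin(t-s),\cos(t-s))\,\dd L^2_s$. The characteristic function of
$X_t(0)$ at $\rho(\cos\psi,\sin\psi)$ is $\e^{-\rho D_t(\psi)}$, where
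$D_t(\psi):=\int_\psi^{\psi+t}|\sin s|\,\dd s$. By Fourier inversion,
\[
I(t):=8\pi^2p_t(0,0)=4\int_0^\pi D_t(\psi)^{-2}\,\dd\psi .
\]
For small $k>0$ we have $D_{\pi\pm2k}(\psi)=2\pm2w(\psi\pm k)$, where $w$ is the
$\pi$-periodic function
\[
w(\psi):=\frac12\int_{\psi-k}^{\psi+k}|\sin s|\,\dd s=
\begin{cases}
1-\cos k\cos\psi,&|\psi|\le k,\\
\sin k\sin\psi,&k\le\psi\le\pi-k.
\end{cases}
\]
With the even function $F(w):=(1+w)^{-2}+(1-w)^{-2}=2+6w^2+O(w^4)$, we get
\[
I(\pi+2k)+I(\pi-2k)=\int_0^\pi F(\sin k\sin\psi)\,\dd\psi
+\int_{-k}^k\bigl[F(1-\cos k\cos\psi)-F(\sin k\sin\psi)\bigr]\dd\psi .
\]
The first integral is an even analytic function of $k$. Since
$(1-\cos k\cos\psi)^2-\sin^2k\sin^2\psi=(\cos\psi-\cos k)^2$, the second equals
\[
\frac32\int_{-k}^k(k^2-\psi^2)^2\,\dd\psi+O(k^7)=\frac85k^5+O(k^7).
\]
If $I$ were $C^5$ near $\pi$, then $I(\pi+2k)+I(\pi-2k)$ would be an even
polynomial in $k$ plus $o(k^5)$. This is a contradiction.
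\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Take $d=5$, with coordinates $(q,r,u,v)\in\R^3\times\mathbb C$. Choose $\omega>0$
with $\int_0^{2\pi}\e^{\ii\omega\sin q}\,\dd q=0$, that is, a zero of the Bessel
function of order $0$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$.
Put
\begin{gather*}
T_q(v):=v\,\e^{\ii\omega\chi(|v|^2)\sin q},\qquad
g(q,v):=\operatorname{Re}T_q(v),\\
b:=(u,g(q,v),0,0),\qquad A:=\operatorname{diag}(0,0,1,1,1).
\end{gather*}
The function $g-\operatorname{Re}v$ is periodic in $q$ and compactly supported in
$v$, so \eqref{Cb} holds. Each $T_q$ is a diffeomorphism of $\mathbb C$, with
inverse $T_{-q}$. So $\nabla_vg$ never vanishes, and by compactness
$\inf|\nabla_vg|>0$. This gives \eqref{UH}, since
\[
|aA|^2+|a\nabla b\,A|^2=a_1^2+a_2^2|\nabla_vg|^2+a_3^2+a_4^2+a_5^2 .
\]

Start from $x_N:=(0,0,N,0)$. Then $u_s=N+L_s^3$, $v_s=L_s^4+\ii L_s^5$ and
$q_s=Ns+Q_s$, where $Q_s:=\int_0^sL^3_\tau\,\dd\tau$. The event
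$E:=\{\sup_{s\le t}|L_s|\le1\}$ has positive probability, as one sees by
conditioning on $S$. On $E$,
\[
r_t=\operatorname{Re}\int_0^tv_s\,\e^{\ii\omega\sin(Ns+Q_s)}\,\dd s
\longrightarrow0\qquad\text{as }N\to\infty .
\]
Indeed, the Fourier series of $\e^{\ii\omega\sin q}$ converges absolutely and has
no constant term, and the Riemann--Lebesgue lemma applies to each term. For any
$\varepsilon>0$, the probability that $X_t(x_N)$ lies in
\[
\{|q-Nt|\le t,\ |r|\le\varepsilon,\ |u-N|\le1,\ |v|\le1\}
\]
therefore has lower limit at least $P(E)$. This set has volume
$8\pi t\varepsilon$. Hence $\sup p_t\ge P(E)/(8\pi t\varepsilon)$ for every
$\varepsilon>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Bally, V. and Caramellino, L. (2019). Transfer of regularity for
Markov semigroups. arXiv:1905.06051.

\bibitem{BL} Bergh, J. and L\"ofstr\"om, J. (1976). \emph{Interpolation Spaces: An
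Introduction}. Springer, Berlin.

\bibitem{Ca} Cass, T. (2009). Smooth densities for solutions to stochastic
differential equations with jumps. \emph{Stochastic Process. Appl.} \textbf{119}.

\bibitem{DLS} Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998).
\emph{Local Properties of Distributions of Stochastic Functionals}. Amer. Math.
Soc., Providence.

\bibitem{DF} Debussche, A. and Fournier, N. (2013). Existence of densities for
stable-like driven SDE's with H\"older continuous coefficients.
\emph{J. Funct. Anal.} \textbf{264}.

\bibitem{DR} Debussche, A. and Romito, M. (2014). Existence of densities for the
3D Navier--Stokes equations driven by Gaussian noise.
\emph{Probab. Theory Related Fields} \textbf{158}.

\bibitem{DPSZ} Dong, Z., Peng, X., Song, Y. and Zhang, X. (2013). Strong Feller
properties for degenerate SDEs with jumps. arXiv:1312.7380.

\bibitem{FP} Fournier, N. and Printems, J. (2010). Absolute continuity for some
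one-dimensional processes. \emph{Bernoulli} \textbf{16}.

\bibitem{FS} Friz, P. and Shekhar, A. (2012). Doob--Meyer for rough paths.
arXiv:1205.2505.

\bibitem{HP} Hairer, M. and Pillai, N. S. (2013). Regularity of laws and
ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.}
\textbf{41}.

\bibitem{HPZ} Hao, Z., Peng, X. and Zhang, X. (2019). H\"ormander's hypoelliptic
theorem for nonlocal operators. arXiv:1901.06621.

\bibitem{Ku} Kusuoka, S. (2010). Malliavin calculus for stochastic differential
equations driven by subordinated Brownian motions. \emph{Kyoto J. Math.}
\textbf{50}.

\bibitem{Nu} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics},
2nd ed. Springer, Berlin.

\bibitem{PZ} Priola, E. and Zabczyk, J. (2009). Densities for Ornstein--Uhlenbeck
processes with jumps. \emph{Bull. Lond. Math. Soc.} \textbf{41}.

\bibitem{Ro} Romito, M. (2017). A simple method for the existence of a density for
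stochastic evolutions with rough coefficients. arXiv:1707.05042.

\bibitem{Si} Simon, T. (2009). On the absolute continuity of multidimensional
Ornstein--Uhlenbeck processes. arXiv:0908.3736.

\bibitem{SZ} Song, Y. and Zhang, X. (2014). Regularity of density for SDEs driven
by degenerate L\'evy noises. arXiv:1401.4624.

\bibitem{Ta} Takeuchi, A. (2002). The Malliavin calculus for SDE with jumps and
the partially hypoelliptic problem. \emph{Osaka J. Math.} \textbf{39}.

\bibitem{Zh2} Zhang, X. (2013). Nonlocal H\"ormander's hypoellipticity theorem.
arXiv:1306.5016.

\bibitem{Zh} Zhang, X. (2014). Densities for SDEs driven by degenerate
$\alpha$-stable processes. \emph{Ann. Probab.} \textbf{42} 1885--1910.
arXiv:1207.3565.

\end{thebibliography}
\end{document}
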